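\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Qb{\overline{\mathbb{Q}}_2}
\newcommand\cone{\mathcal{C}}
\newcommand\mm{\mathfrak{m}}
\newcommand\step[1]{\vskip 8pt\noindent{\it\footnotesize STEP #1}.\quad}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\He}{He}
\allowdisplaybreaks

\begin{document}
\title[Integral zeros of Krawtchouk polynomials]{The number of integral zeros\\
of the binary Krawtchouk polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binary Krawtchouk polynomials have trivial integral zeros which are forced
by symmetry. In 1990 Chihara and Stanton found a nontrivial zero for each
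length $n=8h+1$, and conjectured that this family contains most of the
nontrivial zeros. We prove their conjecture. Up to symmetry, the number of
nontrivial zeros of length at most $N$ is $N/8+O(N^{1/2}(\log N)^A)$ for an
absolute constant $A$. The exponent $1/2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Let $K_k(n,x)$ be the binary Krawtchouk polynomial of degree $k$ and length
$n$, so that
\begin{equation}
\sum_{k=0}^\infty K_k(n,x)\,z^k=(1-z)^x(1+z)^{n-x}.
\label{eq:gen}
\end{equation}
By a \textit{zero} we mean a triple of integers $(n,k,x)$ with $0\le k,x\le n$
and $K_k(n,x)=0$. Several combinatorial questions depend on knowing the zeros.
The classical example is the existence of perfect codes. In 1985 Diaconis and
Graham \cite{DG} met them when inverting Radon transforms on the $n$-cube, and
Stanley \cite{St} met them in the reconstruction of graphs from their
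switchings. See Krasikov and Litsyn \cite{KL} for other examples, and Heo, Kiem
and Lee \cite{HKL} for recent work connected with quantum entanglement.

The set of zeros is preserved by the group of order $8$ generated by
\begin{equation}
k\leftrightarrow x,\qquad x\mapsto n-x,\qquad k\mapsto n-k.
\label{eq:sym}
\end{equation}
A zero is called \textit{trivial} if $n=2x$ or $n=2k$. We let $Z(N)$ denote the
number of nontrivial zeros with $n\le N$, counted up to symmetry. Thus
$$
Z(N)=\#\{(n,k,x)\,:\,1\le k\le x<n/2,\ n\le N,\ K_k(n,x)=0\}.
$$
In 1990 Chihara and Stanton found a linear family of nontrivial zeros.

\begin{theorem}[Chihara and Stanton \cite{CS}]
\label{thm:CS}
For every integer $h\ge1$ the triple
$$
(8h+1,\,2h,\,4h-1)
$$
is a zero.
\end{theorem}

We call these zeros and their images under \eqref{eq:sym} \textit{standard}.
Chihara and Stanton conjectured that they make up most of the nontrivial zeros,
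in other words that
\begin{equation}
Z(N)\sim N/8.
\label{eq:conj}
\end{equation}
Habsieger and Stanton \cite{HS} found five more infinite families. Krasikov and
Litsyn \cite{KL} gave conditions for the nonexistence of zeros, and bounds for
the number of zeros of a single polynomial. For some small degrees all the
zeros are known. For example, Stroeker and de Weger \cite{SW} determined those
with $k=6$ and $k=7$. The difficulty in \eqref{eq:conj} is that all degrees
must be treated at once, and we know of no published upper bound for $Z(N)$ of
the conjectured order.

We prove the conjecture in the following strong form.

\begin{theorem}
\label{thm:main}
There is an absolute constant $A$ such that, for $N\ge2$, the number of zeros
with $n\le N$ which are neither trivial nor standard is
$O(N^{1/2}(\log N)^A)$. In particular
\begin{equation}
Z(N)=\frac N8+O\left(N^{1/2}(\log N)^A\right).
\label{eq:main}
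\end{equation}
\end{theorem}

The exponent $1/2$ cannot be lowered. Since $2K_2(n,x)=(n-2x)^2-n$, the triple
$(t^2,2,t(t-1)/2)$ is a zero, and for $t\ge4$ it is neither trivial nor
standard. Hence $Z(N)\ge N/8+N^{1/2}-O(1)$.

The proof starts from an expansion of $K_k(n,x)$ whose terms have linearly
growing $2$-adic order. We use it to show that the nontrivial zeros with
$n\le N$ lie on algebraic curves whose total degree is at most a power of
$\log N$. This is Lemma \ref{lem:fund}. Covering integral points by auxiliary
varieties goes back to Bombieri and Pila \cite{BP}. There are $p$-adic versions
due to Heath-Brown \cite{HB} and to Cluckers, Comte and Loeser \cite{CCL}, and
polylogarithmic bounds over the reals due to Binyamini and Novikov \cite{BN}.
Our expansion has a dense set of poles in the variable $n$, so we give a direct
argument. It then remains to find the lines which carry many zeros. We do this
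with contiguous relations and the saddle point method, tools which were applied
to special values of the Gauss hypergeometric series by Ebisu \cite{Eb} and
Iwasaki \cite{Iw}.

Section \ref{sec:tools} contains the general results that we need. Theorem
\ref{thm:main} is proved in Section \ref{sec:zeros}. Section \ref{sec:further}
gives an application to Radon transforms.

\subsection*{Conventions and Notation}
We write $\nu=\nu_2$ for the $2$-adic order, extended to $\Qb$. The integer $N$
is always assumed to be sufficiently large, and
$$
\lambda=\lceil\log_2N\rceil.
$$
For a point $P=(n,k,x)\in\Z^3$ we put
$$
l=n-k,\qquad y=n-x.
$$
We let $\cone$ be the set of $P\in\Z^3$ with $k,l,x,y\ge0$, and we write
$K(P)=K_k(n,x)$ for $P\in\cone$. The planes $n=2k$ and $n=2x$ are the
\textit{trivial planes}. The line $\{(4k+1,k,2k-1)\}$ and its images under
\eqref{eq:sym} are the \textit{standard lines}. For a polynomial $f$, the sum
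of the absolute values of its coefficients is denoted by $\|f\|$. Finally
$$
u^{\underline{i}}=u(u-1)\cdots(u-i+1),\qquad \theta=z\frac{d}{dz}.
$$

\section{$2$-adic Methods}
\label{sec:tools}

\subsection{Background results}
By Kummer's theorem on carries,
\begin{equation}
\nu\binom nj\le\lambda\qquad\mbox{for $0\le j\le n\le N$},
\label{eq:kummer}
\end{equation}
and $\binom Lj$ is odd for $0\le j\le L$ when $L+1$ is a power of $2$.

\begin{lemma}
\label{lem:binom}
Let $c\in\Z$ and $s,j\ge0$. Every coefficient of the polynomial
$\binom{c+2^st}{j}\in\Q[t]$ has $2$-adic order at least
$$
-\sum_{e>s}\lfloor j/2^e\rfloor\ge-j/2^s.
$$
\end{lemma}
\begin{proof}
The factor $c-i+2^st$ is divisible by $2^{\min(s,\nu(c-i))}$. Among $j$
consecutive integers at least $\lfloor j/2^e\rfloor$ are divisible by $2^e$,
and $\nu(j!)=\sum_{e\ge1}\lfloor j/2^e\rfloor$.
\end{proof}

Castryck, Cluckers, Dittmann and Nguyen have given a form of the
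Bombieri--Pila bound which is polynomial in the degree.

\begin{theorem}[{\cite[Theorem 3]{CCDN}}]
\label{thm:CCDN}
A reduced and irreducible curve of degree $d$ in affine $3$-space over $\Q$
has $O(d^3N^{1/d}(\log N+d))$ integral points in $[-N,N]^3$. The implied
constant is absolute.
\end{theorem}

Define the Hermite polynomials by $\He_0=1$, $\He_1=X$ and
$\He_{k+1}=X\He_k-k\He_{k-1}$. We need Schur's irreducibility theorem only for
large degree.

\begin{theorem}[Schur \cite{Sch}]
\label{thm:schur}
Let $k$ be sufficiently large. If $k$ is even then $\He_k$ is irreducible over
$\Q$, and if $k$ is odd then $\He_k/X$ is irreducible over $\Q$.
\end{theorem}

\subsection{Auxiliary polynomials}
Let $\mm$ be the ideal of a polynomial ring over $\Z_2$ generated by $2$ and
the variables.

\begin{lemma}
\label{lem:aux}
Let $g$ be a polynomial over $\Z_2$ in $e\le3$ variables with
$g\notin\mm^{4\lambda+1}$. Let $D\ge10$ and $E$ be positive integers with
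$D^{e+1}>4\lambda E^e$. Then the ideal $(g)+\mm^E$ contains a nonzero
polynomial $f$ with integer coefficients, of degree less than $D$ in each
variable, such that every factor $\psi$ of $f$ over $\Z$ satisfies
\begin{equation}
\|\psi\|\le2^{5D},\qquad\mbox{and}\qquad
|\psi|<2^{4D\lambda}\quad\mbox{on $[-N,N]^e$}.
\label{eq:size}
\end{equation}
\end{lemma}
\begin{proof}
The graded ring of the $\mm$-adic filtration is a polynomial ring over
$\mathbb F_2$ in $e+1$ variables, and the initial form of $g$ has degree at most
$4\lambda$. At most $4\lambda E^e$ monomials of degree less than $E$ are not
divisible by its leading monomial. So the quotient by $(g)+\mm^E$ has at most
$2^{4\lambda E^e}$ elements. There are $2^{D^{e+1}}$ polynomials of degree less
than $D$ in each variable with integer coefficients in $[0,2^D)$. Two of them
have the same image, and we let $f$ be their difference. Mahler's inequality
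\cite{Ma} gives $\|\psi\|\le2^{3D}\|f\|\le2^{4D}D^3$, which implies
\eqref{eq:size}.
\end{proof}

\subsection{A maximum principle}
The next lemma is a form of the maximum modulus principle on non-archimedean
curves. We include a proof of the version that we use.

\begin{lemma}
\label{lem:max}
Let $C$ be an irreducible curve over $\Qb$ with function field $\Omega$, and
let $P\in C(\Qb)$. Let $h,u_1,\dots,u_m\in\Omega$ be regular at $P$, with some
$u_i$ nonconstant, and let $c_1,\dots,c_m$ be real numbers with
$\nu(u_i(P))>c_i$. Let $X$ be the set of real valuations $\omega$ of $\Omega$
which extend $\nu$ and satisfy $\omega(u_i)\ge c_i$ for all $i$. Suppose that
$\omega(h)$ is bounded below on $X$. Then there is an $\omega\in X$ such that
$$
\omega(h)\le\nu(h(P)),\qquad\mbox{and}\qquad
\omega(u_i)=c_i\quad\mbox{for some $i$}.
$$
\end{lemma}
\begin{proof}
We may discard any $u_i$ which is zero. If $h$ is constant then the inequality
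is automatic, and we replace $h$ by a nonconstant $u_i$. So suppose that
$\xi=h-h(P)$ is nonconstant, and let $d=[\Omega:\Qb(\xi)]$. For $r\in\R$
consider the valuation
$$
\sum a_j\xi^j\mapsto\min_j\,(\nu(a_j)+jr)
$$
of $\Qb(\xi)$, and extend it to an algebraic closure. The $d$ embeddings of
$\Omega$ in this closure give all its extensions
$\omega_{r,1},\dots,\omega_{r,d}$ to $\Omega$. Put
$$
p_{r,j}=(\omega_{r,j}(u_1),\dots,\omega_{r,j}(u_m))\in\R^m.
$$
For $e\in\Z^m$ the numbers $e\cdot p_{r,j}$ are given by the Newton polygon of
the characteristic polynomial of $\prod u_i^{e_i}$ over $\Qb(\xi)$. As a
multiset they are therefore continuous in $r$. A finite multiset in $\R^m$ is
determined by its images under the maps $p\mapsto e\cdot p$. It follows that
the multiset of the $p_{r,j}$, which is locally bounded, is also continuous.
Hence
$$
\beta(r)=\max_j\min_i\,(\omega_{r,j}(u_i)-c_i)
$$
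is a continuous function.

We have $\omega_{r,j}(h)=\min(r,\nu(h(P)))$. Since $\omega(h)$ is bounded below
on $X$, we see that $\beta(r)<0$ when $r$ is large and negative. Now expand the
$u_i$ and a set of generators of $\Omega$ as Puiseux series in $\xi$ along a
branch of $C$ at $P$. These series are algebraic, so they converge near
$\xi=0$. For large $r$ the formula $\min_j(\nu(a_j)+jr)$, applied to these
series, defines one of the $\omega_{r,j}$. Its value at $u_i$ tends to
$\nu(u_i(P))$ as $r\to\infty$. Thus $\beta(r)>0$ for large $r$, and a zero of
$\beta$ gives the required valuation.
\end{proof}

\section{The zeros of length at most $N$}
\label{sec:zeros}

\subsection{A $2$-adic Expansion}
Writing $1-z=(1+z)-2z$ in \eqref{eq:gen} we obtain, for $0\le k\le n$,
\begin{equation}
K_k(n,x)=\binom nk F(n,k,x),\qquad
F(n,k,x)=\sum_{j=0}^n(-2)^j\,\frac{\binom kj\binom xj}{\binom nj}.
\label{eq:F}
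\end{equation}
Together with $K_k(n,n-x)=(-1)^kK_k(n,x)$ this gives the symmetries
\eqref{eq:sym}. If $k$ and $x$ are integers and $n\le N$, then by
\eqref{eq:kummer} the $j$-th term of $F$ has $2$-adic order at least
$j-\lambda$. We truncate the sum and clear its poles in $n$. For $L=2^r-1$
define the polynomial
$$
G_L(n,k,x)=\sum_{j=0}^L(-2)^j\binom kj\binom xj\binom{n-j}{L-j}
\binom Lj^{-1}.
$$
It is symmetric in $k$ and $x$, it has degree at most $2L$, and it maps $\Z^3$
into $\Z_2$. By Lemma \ref{lem:binom},
\begin{equation}
G_L(n_0+2^rt_0,\,k_0+2t_1,\,x_0+2t_2)\in\Z_2[t_0,t_1,t_2]
\label{eq:Gint}
\end{equation}
for all integers $n_0$, $k_0$, $x_0$.

\begin{lemma}
\label{lem:G}
Let $L=2^r-1$ be sufficiently large, and let $n$ be an integer with
$L\le n\le N$.
\begin{enumerate}
\item[(i)] If $P=(n,k,x)\in\cone$ then
$\nu\left(G_L(P)-\binom nLF(P)\right)>L-\lambda$.
\item[(ii)] For an integer $0\le k\le L$ we have
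$G_L(n,k,x)=\binom nL\binom nk^{-1}K_k(n,x)$ in $\Q[x]$.
\item[(iii)] For integers $0\le k\le3$ and $0\le x\le\sqrt L$ we have
$\nu(G_L(n,k,x))\le4\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\binom nL\binom Lj=\binom nj\binom{n-j}{L-j}$, the polynomial $G_L$ is
$\binom nL$ times the sum of the terms of $F$ with $j\le L$. This gives (i) and
(ii). In (iii) we have $F=1+O(L^{-1/2})$. So $K_k(n,x)$ is a nonzero integer of
absolute value at most $\binom nk\le N^3$, and we apply (ii) and
\eqref{eq:kummer}.
\end{proof}

\begin{lemma}
\label{lem:row}
Let $0\le x\le n\le N$ be integers.
\begin{enumerate}
\item[(i)] For each $0\le k\le n$ there is an $i$ with
$0\le i\le\min(k,\lambda)$ and $\nu(K_{k-i}(n,x))\le\lambda$.
\item[(ii)] If $n\ne2x$ then $(n,k,x)$ is a zero for at most $8\lambda$ values
of $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $k\le\lambda$ we take $i=k$. Otherwise let $p(k)$ be the sum of the terms
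of $F$ with $j\le\lambda$, so that $\nu(F-p)\ge1$ at integers. If the claim
fails then $\nu(F)\ge1$, and hence $\nu(p)\ge1$, at $\lambda+1$ consecutive
integers. As $\deg p\le\lambda$, it follows that $\nu(p)\ge1$ at every integer.
But $p(0)=1$.

(ii) Let $\epsilon\in\{0,1\}$. By Lemma \ref{lem:binom} the coefficient of
$t^i$ in $F(n,\epsilon+2t,x)$ has order at least $i/2-\lambda$. The constant
term is $1$ or $(n-2x)/n$, and has order at most $\lambda$. The Newton polygon
shows that there are at most $4\lambda$ roots in $\Z_2$.
\end{proof}

Put $H_k=k!\,K_k(n,x)\in\Z[n,x]$ and $\sigma=n-2x$. From \eqref{eq:gen} we have
\begin{equation}
H_{k+1}=\sigma H_k-k(n-k+1)H_{k-1},\qquad H_0=1,\quad H_1=\sigma.
\label{eq:rec}
\end{equation}

\begin{lemma}
\label{lem:irr}
For large $k$, each irreducible factor of $H_k$ in $\Q[n,x]$ is either a
constant multiple of $n-2x$ or has degree at least $k-1$ in $x$.
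\end{lemma}
\begin{proof}
Give $\sigma$ weight $1$ and $n$ weight $2$. By \eqref{eq:rec} the part of
$H_k$ of highest weight is $n^{k/2}\He_k(\sigma/\sqrt n)$, which is monic in
$\sigma$. Also $\sigma$ divides $H_k$ when $k$ is odd. A factorization of $H_k$
for even $k$, or of $H_k/\sigma$ for odd $k$, would give a factorization of the
part of highest weight, contrary to Theorem \ref{thm:schur}.
\end{proof}

\subsection{A Covering Lemma}

\begin{lemma}[Covering Lemma]
\label{lem:fund}
The nontrivial zeros with $n\le N$ lie on a union of curves, defined and
irreducible over $\Q$, whose degrees have sum $O(\lambda^{134})$.
\end{lemma}
\begin{proof}
Choose $L=2^r-1$ with $\lambda^{67}\le L\le2\lambda^{67}$. The zeros with $n<L$
lie on at most $L^2$ lines. We divide the other nontrivial zeros into
$O(\lambda^{67})$ classes, according to the least nonnegative residues $n_0$ of
$n$ modulo $2^{r+1}$ and $k_0$, $x_0$ of $k$, $x$ modulo $4$. It is enough to
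cover each nonempty class $\mathcal Z$ by curves of total degree
$O(\lambda^{55})$.

We use the coordinates $t_0,t_1,t_2$ of \eqref{eq:Gint}, and we call the
polynomial there $g$. A point $P\in\mathcal Z$ has coordinates
$(\tau_0,\tau_1,\tau_2)$ which are even integers in $[0,N]$. Lemma \ref{lem:G}
gives
\begin{equation}
\nu(g(P))>L-\lambda,\qquad \nu(g(\tau_0,0,0))\le4\lambda.
\label{eq:gP}
\end{equation}
In particular neither $g$ nor $g(\tau_0,t_1,t_2)$ lies in $\mm^{4\lambda+1}$.

\step{1} \textit{A first polynomial.}
Apply Lemma \ref{lem:aux} to $g$ with $D=\lambda^5$ and $E=4\lambda^6$. For
$P\in\mathcal Z$ the integer $f(P)$ is divisible by $2^E$, so it vanishes by
\eqref{eq:size}. Remove from $f$ all factors proportional to $n-2k$ or $n-2x$.
We obtain a factor $\phi\in\Z[t_0,t_1,t_2]$ of $f$ which vanishes on
$\mathcal Z$ and does not vanish identically on either trivial plane.

The same argument applied to $g(\tau_0,t_1,t_2)$ shows that the points of
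$\mathcal Z$ with any one value of $\tau_0$ lie on a plane curve of degree at
most $2\lambda^5$.

\step{2} \textit{Resultants.}
Let $m=4\lambda$. There are fewer than $\lambda^5$ values of $s$ for which
$\phi(t_0,s,t_2)$ is divisible by $n-2x$. So we can choose a set $S_1$ of $m$
consecutive even integers which avoids these values, such that
$$
\lambda^5<k_0+2s\le\lambda^7\qquad\mbox{for $s\in S_1$}.
$$
Let $s\in S_1$ and $k=k_0+2s$. By Lemma \ref{lem:irr} the polynomials
$\phi(t_0,s,t_2)$ and $H_k$ are coprime. Their resultant with respect to $t_2$
is a nonzero polynomial $\rho_s\in\Z[t_0]$ of degree $O(\lambda^{12})$, and it
lies in the ideal that they generate in $\Z[t_0,t_2]$. When $t_0=\tau_0$ we
have $\|H_k\|\le N^{2k}$ by \eqref{eq:rec}. Together with \eqref{eq:size} this
gives $|\rho_s(\tau_0)|\le2^{O(\lambda^{13})}$. We define $S_2$ and its
resultants in the same way, with $k$ and $x$ interchanged.

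Only $O(\lambda^{13})$ values of $\tau_0$ are roots of one of these $2m$
resultants, and the corresponding points are covered by Step 1. Let
$\mathcal Z'$ be the rest of $\mathcal Z$. At a point of $\mathcal Z'$ each
resultant has $2$-adic order at most
$$
\mu=\lambda^{14}.
$$

\step{3} \textit{A second polynomial.}
Apply Lemma \ref{lem:aux} to $g$ with $D=\lambda^{50}$ and $E=\lambda^{66}$, and
call the resulting polynomial $f^*$. By Gauss's lemma we can write
$f^*=\psi\chi$ over $\Z$, where $\psi$ has no nonconstant factor in common with
$\phi$, and $\chi$ divides $\phi^{\lambda^{50}}$ in $\Z[t_0,t_1,t_2]$. We shall
show that
\begin{equation}
\nu(\psi(P))\ge T:=4\lambda^{51}\qquad\mbox{for $P\in\mathcal Z'$}.
\label{eq:goal}
\end{equation}
Then $\psi(P)=0$ by \eqref{eq:size}. So $\mathcal Z'$ lies on the curve
$\phi=\psi=0$, whose degree is at most $9\lambda^{55}$, and the lemma follows.

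Fix $P\in\mathcal Z'$, and put $t_0=\tau_0$ in all polynomials from now on. By
\eqref{eq:gP} the equation $g=g(P)$ defines a curve in the $(t_1,t_2)$-plane.
Let $C$ be an irreducible component of it over $\Qb$ which passes through $P$.
Fix an irrational number $\delta$ with $1/3<\delta<1/2$. Consider a point
$(t_1,t_2)$ of $C$ with coordinates in a field carrying a real valuation
$\omega$ that extends $\nu$. We call it \textit{admissible} if
$\omega(t_1),\omega(t_2)\ge\delta$. At an admissible point
$\omega(f^*)\ge\delta\lambda^{66}$, because $f^*\in(g)+\mm^{E}$.

\step{4} \textit{Two estimates at admissible points.}
We claim that
\begin{align}
&\omega(\psi)\ge\tfrac14\lambda^{66}
&&\mbox{if $\omega(t_1-s)\ge2\mu$ for some $s\in S_1$},\label{eq:inner}\\
&\omega(t_2-s)\le m\mbox{ for all $s\in S_2$}
&&\mbox{if $\omega(t_1)=\delta$}.\label{eq:outer}
\end{align}
By symmetry both statements then hold with the indices $1$ and $2$
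interchanged.

In \eqref{eq:inner} we have $\omega(g(\tau_0,s,t_2))\ge2\mu$. Lemma
\ref{lem:G}(ii) gives $\omega(H_k)\ge2\mu-\lambda>\mu$, where $k=k_0+2s$. Since
$\nu(\rho_s(\tau_0))\le\mu$, we must have $\omega(\phi(\tau_0,s,t_2))\le\mu$,
and so $\omega(\phi)\le\mu$. Therefore
$\omega(\psi)\ge\delta\lambda^{66}-\lambda^{50}\mu$, which gives
\eqref{eq:inner}.

In \eqref{eq:outer} the nonzero terms of the polynomial $g(\tau_0,t_1,s)$ have
distinct valuations, since $\delta$ is irrational. Its constant term has order
at most $m$ by Lemma \ref{lem:G}(iii). Hence $\omega(g(\tau_0,t_1,s))\le m$. As
$\omega(g(\tau_0,t_1,t_2))>m$, we obtain \eqref{eq:outer}.

\step{5} \textit{Proof of \eqref{eq:goal}.}
The point $P$ is admissible. By \eqref{eq:inner} we may assume that
$\nu(\tau_i-s)<2\mu$ for $s\in S_i$ and $i=1,2$. Put
$$
\Pi_i=\prod_{s\in S_i}(t_i-s),\qquad \Pi=\Pi_1\Pi_2.
$$
Each $\Pi_i(P)$ is divisible by $2^mm!$, so
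\begin{equation}
\nu(\Pi(P))\ge4m-2\log_2m-2\ge\tfrac72m+1.
\label{eq:PiP}
\end{equation}
At an arbitrary point, let $s^*\in S_i$ maximize $\omega(t_i-s)$. Then
$\omega(t_i-s)\le\nu(s-s^*)$ for $s\ne s^*$, and hence
\begin{equation}
\omega(\Pi_i)\le\omega(t_i-s^*)+2m.
\label{eq:Piw}
\end{equation}
We apply Lemma \ref{lem:max} to $h=\psi/\Pi^T$ and the conditions
$$
\omega(t_i)\ge\delta,\qquad \omega\left((t_i-s)^{-1}\right)\ge-2\mu
\qquad(s\in S_i,\ i=1,2).
$$
It gives an admissible point, with coordinates in the function field of $C$,
at which all these conditions hold, one of them with equality, and
$$
\nu(\psi(P))\ge\omega(\psi)+T\left(\nu(\Pi(P))-\omega(\Pi)\right).
$$
If $\omega(t_1)=\delta$ then $\omega(\Pi_1)\le m/2$, while
$\omega(\Pi_2)\le3m$ by \eqref{eq:outer} and \eqref{eq:Piw}. Since
$\omega(\psi)\ge0$, we obtain \eqref{eq:goal} from \eqref{eq:PiP}. The case
$\omega(t_2)=\delta$ is the same. If $\omega(t_i-s)=2\mu$ for some $s\in S_i$,
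then \eqref{eq:inner} and \eqref{eq:Piw} give
$$
\nu(\psi(P))\ge\tfrac14\lambda^{66}-T(4\mu+4m)\ge T.
$$
So \eqref{eq:goal} holds in every case.
\end{proof}

\subsection{A Contiguous Relation}
\label{subsec:contig}
For $P\in\Z^3$ put
$$
\Phi_P(z)=(1-z)^x(1+z)^yz^{-k}.
$$
Then $\Phi_{P+P'}=\Phi_P\Phi_{P'}$, and for $P\in\cone$ the constant term of
$\Phi_P$ is $K(P)$. When $x,y\ge0$ we define
$$
I(P)=\int_1^{-1}\Phi_P(z)\,\frac{dz}z,
$$
taken along the upper half of the unit circle. Thus $\IM I(P)=\pi K(P)$ for
$P\in\cone$.

\begin{lemma}
\label{lem:I}
If $P\in\cone$ then $I(P)\ne0$.
\end{lemma}
\begin{proof}
For every integer $i$ we have
\begin{equation}
\theta\left(z^i(1-z^2)\Phi_P\right)
=-z^i\left((k-i)-(y-x)z+(l+i+2)z^2\right)\Phi_P.
\label{eq:exact}
\end{equation}
Fix $n$ and $x$, and write $I_k=I(n,k,x)$. Integrating \eqref{eq:exact} with
$i=0$ gives
$$
kI_k-(y-x)I_{k-1}+(n-k+2)I_{k-2}=0.
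$$
So $W_k=\IM(I_k\overline{I_{k-1}})$ satisfies $kW_k=(n-k+2)W_{k-1}$. Now
$I_{-1}=-\int_{-1}^1(1-z)^x(1+z)^y\,dz$ is real and nonzero, and
$W_0=\pi I_{-1}$. Hence $W_k\ne0$ for $0\le k\le n$.
\end{proof}

For the rest of this section we consider a progression
$$
P_t=P_0+tw,\qquad P_0,w\in\Z^3,\quad w\ne0.
$$
We let $a$, $b$, $c$, $d$ be the values of $k$, $l$, $x$, $y$ at $w$, so that
$a+b=c+d$. We have
\begin{equation}
\theta\log\Phi_w=-\frac{q(z)}{1-z^2},\qquad\mbox{where}\quad
q(z)=bz^2-(d-c)z+a.
\label{eq:q}
\end{equation}
Note that $q(-1)=2d$ and $q(1)=2c$. The discriminant of $q$ is
$$
\Delta=(d-c)^2-4ab=(b-a)^2-4cd.
$$

Write $\Phi_w=p_1/p_0$, where $p_0$ and $p_1$ are coprime products of
nonnegative powers of $z$, $1-z$ and $1+z$. Then
$$
\Phi_{P_t}=p_0\Phi_{Q_t},\qquad \Phi_{P_{t+1}}=p_1\Phi_{Q_t},
$$
for a progression $Q_t=Q_0+tw$. The values of $x$, $y$ and $-k$ at $Q_t$ are
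the minima of their values at $P_t$ and $P_{t+1}$. Let $e_i$ be the polynomial
that multiplies $\Phi_P$ on the right side of \eqref{eq:exact} when $P=Q_t$.
Put $J=\lambda+\max(\deg p_0,\deg p_1)$, and define
$$
R(t)=\det(e_0,e_1,\dots,e_{J-2},p_0,p_1),
$$
where the determinant is taken in the basis $1,z,\dots,z^J$. Then $R\in\Z[t]$
and $\deg R\le J-1$.

\begin{lemma}
\label{lem:Rcong}
If $P_t$ and $P_{t+1}$ lie in $\cone$ and have $n\le N$, then
$$
\nu(R(t))\ge\min\left(\nu(K(P_t)),\nu(K(P_{t+1}))\right)-\lambda.
$$
\end{lemma}
\begin{proof}
Let $P_t=(n,k,x)$ and $0\le i\le\min(k,\lambda)$. By Cramer's rule $R(t)z^ip_0$
is an integral combination of $e_0,\dots,e_{J-2},p_0,p_1$. Multiply by
$\Phi_{Q_t}$ and take constant terms. The $e_j$ contribute nothing by
\eqref{eq:exact}, so $R(t)K_{k-i}(n,x)$ is an integral combination of $K(P_t)$
and $K(P_{t+1})$. Now use Lemma \ref{lem:row}(i).
\end{proof}

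\begin{lemma}
\label{lem:Rzero}
Suppose that $R$ is the zero polynomial.
\begin{enumerate}
\item[(i)] If $P_0$ is a zero and $w\in\cone$, then $P_t$ is a zero for every
integer $t\ge0$.
\item[(ii)] If $c=d>0$, $a$ is even and $y>x$ at $P_0$, then $a\ge0$.
\item[(iii)] If $a\le c<d\le b$ and $a+b\ge0$, then $a>0$ and $\Delta\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $x,y\ge0$ at $Q_t$. A relation $\sum\gamma_ie_i=0$ makes
$(\sum\gamma_iz^i)(1-z^2)\Phi_{Q_t}$ constant, and this function vanishes at
$z=1$. So the $e_i$ are linearly independent. Since $R(t)=0$, there are
rationals $\alpha$, $\beta$, depending on $t$ and not both zero, such that
\begin{equation}
\alpha\Phi_{P_t}+\beta\Phi_{P_{t+1}}=\theta\left(u(z)(1-z^2)\Phi_{Q_t}\right)
\label{eq:dep}
\end{equation}
for some polynomial $u$.

(i) By \eqref{eq:dep} we have $\alpha I(P_t)+\beta I(P_{t+1})=0$, and
$\beta\ne0$ by Lemma \ref{lem:I}. Taking imaginary parts we see that $K(P_t)=0$
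implies $K(P_{t+1})=0$.

(ii) Suppose that $a<0$, and let $t$ be large. Then
$$
\Phi_{P_t}=z^\kappa(1-z^2)^x(1+z)^\sigma,
$$
where $\sigma=y-x>0$ is fixed, $\kappa=-k$ has fixed parity, and $\kappa$ and
$x$ grow linearly with $t$. Integrate \eqref{eq:dep} against $dz/z$ from $0$ to
$1$ and from $0$ to $-1$. The right side contributes nothing. So the ratio of
the two nonzero integrals $\int_0^{\pm1}\Phi_{P_t}\,dz/z$ does not depend on
$t$. Equivalently, the ratio of the positive sums
$$
\sum_{j\ \mathrm{even}}\binom\sigma jB_j,\qquad
\sum_{j\ \mathrm{odd}}\binom\sigma jB_j
$$
does not depend on $t$, where
$$
B_j=\int_0^1z^{\kappa+j-1}(1-z^2)^x\,dz
=2^xx!\prod_{i=0}^x(\kappa+j+2i)^{-1}.
$$
Each $B_{j+2}/B_j$ is a rational function of $t$ over $\Q$. Hence so is
$B_0/B_1$, and $|\nu(B_0/B_1)|=O(\log t)$ as $t\to\infty$. But the product
formula shows that $|\nu(B_0/B_1)|\ge x+1$, a contradiction.

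(iii) The hypotheses give $b\ge d>0$ and $d\ge|c|$. If the conclusion fails
then $\Delta>0$, and $q$ has real roots $z_1<z_2$. The coefficient of $t^{J-1}$
in $R$ is
$$
\pm\det(q,zq,\dots,z^{J-2}q,p_0,p_1).
$$
It vanishes, so $p_0$ and $p_1$ are linearly dependent modulo $q$. Neither of
them vanishes at a root of $q$, and therefore $\Phi_w(z_1)=\Phi_w(z_2)$. We
show that this is impossible.

If $a\ge0$ then $0\le z_1<z_2\le1$, and $\Phi_w$ is strictly increasing on
$[z_1,z_2]$ by \eqref{eq:q}. If $a<0\le c$ then $0<-z_1<z_2\le1$, and $\Phi_w$
is strictly increasing on $[0,z_2]$. Since $d>c$ we have
$$
\Phi_w(z_2)>\Phi_w(-z_1)>|\Phi_w(z_1)|.
$$
If $c<0$ then $-1<z_1<0$ and $z_2>1$, and the definition of $\Phi_w$ gives
$|\Phi_w(z_1)|<1<|\Phi_w(z_2)|$.
\end{proof}

\subsection{Infinite Progressions of Zeros}
In the next three lemmas we assume that $P_t$ is a zero for every integer
$t\ge0$. Implied constants in their proofs may depend on $P_0$ and $w$.

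\begin{lemma}
\label{lem:central}
Suppose that $w\in2\Z^3$, that $c=d$ and $0\le a\le b$, and that $y>x$ at
$P_0$. Then the line through the $P_t$ is standard or lies in the plane
$n=2k$.
\end{lemma}
\begin{proof}
The integer $\sigma=y-x>0$ and the parities of $k$ and $l$ do not depend on
$t$. Write
$$
k=2u+\epsilon,\qquad l=2v+\epsilon',\qquad\sigma=2m+\epsilon+\epsilon',
$$
with $\epsilon,\epsilon'\in\{0,1\}$. Taking the coefficient of $z^k$ in
$(1-z^2)^x(1+z)^\sigma$ we find that
\begin{equation}
K(P)=(-1)^u\frac{x!}{u!\,v!}\,p(u,v),\qquad
p(u,v)=\sum_{i=0}^m(-1)^i\binom{\sigma}{2i+\epsilon}
u^{\underline i}\,v^{\underline{m-i}}.
\label{eq:p}
\end{equation}
So $p$ vanishes on a line with direction $(a,b)$ in the $(u,v)$-plane. The
coefficient of $v^m$ in $p$ is a nonzero constant. Hence $m\ge1$, and the line
is $v=\alpha u+\beta$ with $\alpha\ge1$. The roots of $p(0,v)$ and of $p(u,0)$
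are $0,1,\dots,m-1$. Thus $\beta$ and $-\beta/\alpha$ are both nonnegative, and
$\beta=0$.

The linear terms of $p$ come from $i=0$ and $i=m$, and they show that
$\alpha=\sigma^{\epsilon'-\epsilon}$. If $\epsilon=\epsilon'$ then $k=l$ on the
line. Otherwise $\sigma\ge3$, $\epsilon=0$, $\epsilon'=1$ and $\alpha=\sigma$.
The terms of degree $m$ then give
$$
\RE\left(\sqrt\sigma+\sqrt{-1}\right)^\sigma=0.
$$
So $(\sqrt\sigma+\sqrt{-1})/(\sqrt\sigma-\sqrt{-1})$ is a root of unity. Twice
its real part is the rational number $2(\sigma-1)/(\sigma+1)$, which must be an
integer. Therefore $\sigma=3$ and $v=3u$, that is, $n=4k+1$ and $x=2k-1$.
\end{proof}

For $\sigma=3$ the polynomial in \eqref{eq:p} is $v-3u$ when $k$ is even and
$3v-u$ when $k$ is odd. This gives Theorem \ref{thm:CS}. It also shows that
every zero on a standard line is standard.

\begin{lemma}
\label{lem:turning}
If $0<a<b$ and $0<c<d$ then $\Delta\ne0$.
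\end{lemma}
\begin{proof}
Let $P_t=(n,k,x)$ with $t$ large, and put $\beta_j=\sqrt{j(n-j+1)}$. By
\eqref{eq:rec}, $y-x$ is an eigenvalue of the symmetric tridiagonal matrix with
zero diagonal and off-diagonal entries $\beta_1,\dots,\beta_{k-1}$. Let
$(v_1,\dots,v_k)$ be a real unit eigenvector and put $v_{k+1}=0$. Then
$y-x=2\sum_j\beta_jv_jv_{j+1}$. Since $\beta_j$ is increasing for $j\le k$, we
obtain
$$
2\beta_k-(y-x)\ge2\sum_{j=1}^k(\beta_k-\beta_j)v_j^2
+\sum_{j=1}^k\beta_j(v_j-v_{j+1})^2.
$$
If $\Delta=0$ then the left side is $O(1)$. We have
$\beta_k^2-\beta_j^2\ge(k-j)(l-k)$, and so $\beta_k-\beta_j\gg k-j$ because
$b>a$. The first sum shows that $\sum_{j\ge k-B}v_j^2\ge1/2$ for some constant
$B$. The second shows that $v_j=O(t^{-1/2})$ for $j\ge k-B$. These two
statements are incompatible for large $t$.
\end{proof}

\begin{lemma}
\label{lem:bulk}
If $0<a<b$ and $0<c<d$ then $\Delta\ge0$.
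\end{lemma}
\begin{proof}
Suppose that $\Delta<0$. The roots $z_1$ and $z_2=\overline{z_1}$ of $q$ lie on
the circle $|z|^2=a/b$. On this circle $\log|\Phi_w|$ is a strictly concave
function of $\RE z$, and it attains its maximum exactly at $z_1$ and $z_2$.
These are simple saddle points by \eqref{eq:q}. Define the rational functions
$A_j=\theta^j\log\Phi_w$, $B_j=\theta^j\log\Phi_{P_0}$, and
$$
\gamma=-\frac{B_2+B_1^2}{2A_2}+\frac{B_1A_3}{2A_2^2}+\frac{A_4}{8A_2^2}
-\frac{5A_3^2}{24A_2^3}.
$$
The saddle point method \cite[Chapter 4]{Ol}, applied to the constant term of
$\Phi_{P_0}\Phi_w^t$, gives
$$
K(P_t)=2\RE\left[\frac{\Phi_{P_0}(z_1)\,\Phi_w(z_1)^t}{\sqrt{2\pi tA_2(z_1)}}
\left(1+\frac{\gamma(z_1)}t+O(t^{-2})\right)\right].
$$
This vanishes for all $t\ge1$. The leading term shows that $\Phi_w(z_1)$ is
real and that $\Phi_{P_0}(z_1)/\sqrt{A_2(z_1)}$ is purely imaginary. The next
term then shows that $\gamma(z_1)$ is real.

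From now on $k$, $l$, $x$, $y$ denote the values at $P_0$. Put
$$
\Psi(z)=(1-z)^{2x+1}(1+z)^{2y+1}z^{-2k-1}.
$$
We have $A_2(z_i)=-z_iq'(z_i)/(1-z_i^2)$ and $q'(z_1)=-q'(z_2)$. So our three
conditions give the following equations in $\Q(\sqrt\Delta)$:
\begin{equation}
\Phi_w(z_1)=\Phi_w(z_2),\qquad\Psi(z_1)=-\Psi(z_2),\qquad
\gamma(z_1)=\gamma(z_2).
\label{eq:three}
\end{equation}
We now divide $w$ by $\gcd(a,b,c,d)$. This does not change $z_1$, $z_2$ or the
last two equations, and the first still holds up to a root of unity.

We claim that $z_1/z_2$ is a unit. Suppose instead that
$\omega(z_1)>\omega(z_2)$, after relabelling the roots, for an extension
$\omega$ of some $p$-adic order $\nu_p$. We have
$$
\omega(\Phi_w(z))=
\begin{cases}
-a\,\omega(z)&\mbox{if $\omega(z)>0$},\\
b\,\omega(z)&\mbox{if $\omega(z)<0$},
\end{cases}
$$
and $\omega(\Phi_w(z))\ge0$ if $\omega(z)=0$. The same holds for $\Psi$, with
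$2k+1$ and $2l+1$ in place of $a$ and $b$. So \eqref{eq:three} forces
$\alpha=\omega(z_1)$ and $\beta=-\omega(z_2)$ to be positive, with
\begin{equation}
\frac\beta\alpha=\frac ab=\frac{2k+1}{2l+1}.
\label{eq:ratio}
\end{equation}
In particular $\alpha\ne\beta$. The sum and product of the roots of $q$ give
$$
\nu_p(a)=\alpha+\nu_p(d-c),\qquad\nu_p(b)=\beta+\nu_p(d-c).
$$
Thus $\nu_p(a/b)\ne0$, and $p$ is odd by \eqref{eq:ratio}. Since $p$ divides
$a$ and $b$, it does not divide $c$, nor $d-c=a+b-2c$. Hence $\alpha=\nu_p(a)$
and $\beta=\nu_p(b)$.

We compute in the valuation ring $\mathcal O$ of $\omega$. The function $A_1$
is a power series $-a+(d-c)z+\cdots$ with integer coefficients, and
$A_1(z_1)=0$. It follows that
$$
A_j(z_1)\equiv(d-c)z_1\equiv a\pmod{a^2}\qquad\mbox{for $j\ge2$}.
$$
Also $B_1(z_1)\equiv-k$ and $B_2(z_1)\equiv0\pmod a$. Therefore
$$
24\gamma(z_1)\in\frac{1-3(2k+1)^2}a+\mathcal O,\qquad
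24\gamma(z_2)\in\frac{1-3(2l+1)^2}b+\mathcal O.
$$
The second formula follows from the first by the substitution $z\mapsto1/z$.
This interchanges $(k,a)$ with $(l,b)$ and replaces $\theta$ by $-\theta$, which
does not affect $\gamma$. Let $\eta=(2k+1)/a=(2l+1)/b$. The last equation in
\eqref{eq:three} now gives
$$
\frac1a-\frac1b\in6(k-l)\eta+\mathcal O.
$$
The left side has order $-\max(\alpha,\beta)$, whereas
$\nu_p(\eta)\ge-\min(\alpha,\beta)$. This contradiction proves the claim.

A unit in an imaginary quadratic field is a root of unity. So
$$
i=\frac{(d-c)^2}{ab}=2+\frac{z_1}{z_2}+\frac{z_2}{z_1}
$$
is an integer, and $i\in\{1,2,3\}$ because $c<d$ and $\Delta<0$. Interchanging
$k$ and $x$, we find that $j=(b-a)^2/(cd)$ also lies in $\{1,2,3\}$. Since
$$
4ab=(a+b)^2-(b-a)^2,\qquad 4cd=(a+b)^2-(d-c)^2,
$$
we obtain
$$
\left(\frac{d-c}{a+b}\right)^2=\frac{i(4-j)}{16-ij}\in
\left\{\frac15,\frac17,\frac1{13},\frac37,\frac13,\frac9{13},\frac35\right\}.
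$$
None of these numbers is the square of a rational number.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first combine the preceding lemmas into a bound which is uniform over all
lines.

\begin{theorem}
\label{thm:line}
A line which is not standard and does not lie in a trivial plane contains
fewer than $N^{1/2}\lambda^4$ zeros with $n\le N$.
\end{theorem}
\begin{proof}
Suppose that such a line contains $M\ge N^{1/2}\lambda^4$ zeros with $n\le N$.
Let $w_0$ be a primitive integral vector in its direction, and let $W$ be the
largest absolute value of a coordinate of $w_0$. Then $W\le N/(M-1)$, so that
$M\ge W\lambda^8/2$. Choose $s$ and $L=2^r-1$ with
$$
8\lambda\le2^s<16\lambda,\qquad W\lambda^5\le L\le2W\lambda^5,
$$
and put $w=2^{s+1}w_0$. After changing the sign of $w_0$ and applying a symmetry
\eqref{eq:sym}, we may assume that
\begin{equation}
a+b\ge0,\qquad a\le c\le d\le b,
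\label{eq:normal}
\end{equation}
and that $y>x$ on the line if $c=d$.

At most $L$ points of the line lie in $\cone$ and have $n<L$. So there is a zero
$P_0$ such that the progression $P_t=P_0+tw$ contains at least $W\lambda^6$
zeros with $L\le n\le N$. Let $\mathcal T$ be the set of integers $t$ for which
$P_t\in\cone$ and $L\le n\le N$. It is an interval containing at least
$W\lambda^6$ integers.

We show that $K(P_t)$ is $2$-adically small for every $t\in\mathcal T$. The
polynomial $G_L(P_0+Xw_0)$ maps $\Z$ into $\Z_2$, so it is a $\Z_2$-linear
combination of the $\binom Xj$ with $j\le2L$. By Lemma \ref{lem:binom} the
coefficients of
$$
g(\tau)=G_L(P_0+2^s\tau w_0)
$$
have order at least $-L/(4\lambda)$. Put $m=\lfloor L/(2\lambda)\rfloor$ and
choose distinct $t_1,\dots,t_m\in\mathcal T$ for which $P_{t_i}$ is a zero.
Division by a monic polynomial gives
$$
g(\tau)=g_0(\tau)+g_1(\tau)\prod_{i=1}^m(\tau-2t_i),\qquad\deg g_0<m,
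$$
where the coefficients of $g_1$ also have order at least $-L/(4\lambda)$. We
have $\nu(g(2t_i))>L-\lambda$ by Lemma \ref{lem:G}(i), and
$\nu(2t_i-2t_j)\le\lambda$ for $i\ne j$. By Lagrange interpolation the
coefficients of $g_0$ have order at least $L-m\lambda\ge L/2$. Hence
$\nu(g(2t))\ge L/(4\lambda)-1$ for every integer $t$. Using Lemma
\ref{lem:G}(i) again, with \eqref{eq:kummer} and \eqref{eq:F}, we find that
$$
\nu(K(P_t))\ge\frac L{5\lambda}\qquad\mbox{for $t\in\mathcal T$}.
$$

Now let $R$ be the determinant of Section \ref{subsec:contig}. Here
$J=O(W\lambda)$. Suppose that $t$ and $t+1$ lie in $\mathcal T$. Then
$\nu(R(t))\ge W\lambda^4/5-\lambda$ by Lemma \ref{lem:Rcong}. On the other hand
$\|e_i\|=O(N)$ and $\|p_0\|,\|p_1\|\le2^J$, so that
$|R(t)|\le2^{O(W\lambda^2)}$. Thus $R(t)=0$. There are more than $J$ such values
of $t$, and so $R$ is the zero polynomial.

By \eqref{eq:normal} there are three cases. If $c=d=0$ then $n$ and $x$ are
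constant on the line, contrary to Lemma \ref{lem:row}(ii). If $c=d>0$ then
$a\ge0$ by Lemma \ref{lem:Rzero}(ii). So $P_t$ is a zero for all $t\ge0$ by
Lemma \ref{lem:Rzero}(i), and Lemma \ref{lem:central} contradicts our
assumption on the line. If $c<d$ then $a>0$ and $\Delta\le0$ by Lemma
\ref{lem:Rzero}(iii). Again $P_t$ is a zero for all $t\ge0$, and this
contradicts Lemmas \ref{lem:turning} and \ref{lem:bulk}.
\end{proof}

We now count the zeros with $n\le N$ which are neither trivial nor standard.
They lie on the curves of Lemma \ref{lem:fund}. None of them lies on a standard
line or in a trivial plane. By Theorem \ref{thm:line} each of the remaining
lines contributes at most $N^{1/2}\lambda^4$. By Theorem \ref{thm:CCDN} each
curve of degree $2$ contributes $O(N^{1/2}\lambda)$, and the curves of higher
degree together contribute $O(N^{1/3}\lambda^{536})$. The total is
$O(N^{1/2}\lambda^{138})$. Up to symmetry there are exactly
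$\lfloor(N-1)/8\rfloor$ standard zeros with $n\le N$. Theorem \ref{thm:main}
follows, with $A=138$.

\section{Further results}
\label{sec:further}
For a complex-valued function $f$ on $(\Z/2\Z)^n$, the Radon transform of
radius $k$ is the function whose value at a point is the sum of $f$ over the
Hamming sphere of radius $k$ about that point. Its eigenvalues are the numbers
$K_k(n,x)$ with $0\le x\le n$; see Diaconis and Graham \cite{DG}. There are no
trivial zeros when $n$ is odd. For $n=8h+1$ the standard zeros involve the four
radii $2h$, $4h-1$, $4h+2$ and $6h+1$. So Theorem \ref{thm:main} has the
following consequence.

\begin{cor}
The number of pairs $(n,k)$, with $n$ odd and $0\le k\le n\le N$, for which the
Radon transform of radius $k$ on $(\Z/2\Z)^n$ is not invertible is
$$
\frac N2+O\left(N^{1/2}(\log N)^A\right).
$$
\end{cor}

We have not tried to make $A$ small. Our proof does not give a second main term
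in \eqref{eq:main}. To obtain one by this method it would be necessary to
sharpen Theorem \ref{thm:line}, and to find all conics which carry many zeros.

\begin{thebibliography}{99}
\bibitem{BN}
G. Binyamini and D. Novikov, \emph{Wilkie's conjecture for restricted
elementary functions}, Ann. of Math. (2) \textbf{186} (2017), 237--275.

\bibitem{BP}
E. Bombieri and J. Pila, \emph{The number of integral points on arcs and
ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{CCDN}
W. Castryck, R. Cluckers, P. Dittmann and K. H. Nguyen, \emph{The dimension
growth conjecture, polynomial in the degree and without logarithmic factors},
Algebra Number Theory \textbf{14} (2020), 2261--2294.

\bibitem{CS}
L. Chihara and D. Stanton, \emph{Zeros of generalized Krawtchouk polynomials},
J. Approx. Theory \textbf{60} (1990), 43--57.

\bibitem{CCL}
R. Cluckers, G. Comte and F. Loeser, \emph{Non-Archimedean Yomdin--Gromov
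parametrizations and points of bounded height}, Forum Math. Pi \textbf{3}
(2015), e5.

\bibitem{DG}
P. Diaconis and R. L. Graham, \emph{The Radon transform on $Z_2^k$}, Pacific J.
Math. \textbf{118} (1985), 323--345.

\bibitem{Eb}
A. Ebisu, \emph{Special values of the hypergeometric series}, Mem. Amer. Math.
Soc. \textbf{248} (2017), no. 1177.

\bibitem{HS}
L. Habsieger and D. Stanton, \emph{More zeros of Krawtchouk polynomials},
Graphs Combin. \textbf{9} (1993), 163--172.

\bibitem{HB}
D. R. Heath-Brown, \emph{The density of rational points on curves and
surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem{HKL}
J. Heo, Y.-H. Kiem and C.-h. Lee, \emph{Integral zeros of Krawtchouk
polynomials and quantum entanglements}, arXiv:2611.08518.

\bibitem{Iw}
K. Iwasaki, \emph{Hypergeometric series with gamma product formula}, Indag.
Math. (N.S.) \textbf{28} (2017), 463--493.

\bibitem{KL}
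I. Krasikov and S. Litsyn, \emph{On integral zeros of Krawtchouk polynomials},
J. Combin. Theory Ser. A \textbf{74} (1996), 71--99.

\bibitem{Ma}
K. Mahler, \emph{On some inequalities for polynomials in several variables},
J. London Math. Soc. \textbf{37} (1962), 341--344.

\bibitem{Ol}
F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, New
York, 1974.

\bibitem{Sch}
I. Schur, \emph{Einige S\"atze \"uber Primzahlen mit Anwendungen auf
Irreduzibilit\"atsfragen, II}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl.
(1929), 370--391.

\bibitem{St}
R. P. Stanley, \emph{Reconstruction from vertex-switching}, J. Combin. Theory
Ser. B \textbf{38} (1985), 132--138.

\bibitem{SW}
R. J. Stroeker and B. M. M. de Weger, \emph{On integral zeroes of binary
Krawtchouk polynomials}, Nieuw Arch. Wisk. (4) \textbf{17} (1999), 175--186.
\end{thebibliography}

\end{document}
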